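# Singularities of Colombeau solutions at a jump of the wave speed: all contrasts and all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deguchi and Oberguggenberger determined the $\mathcal G^\infty$-singular support of a point-source wave meeting a mollified jump of the speed, in one space dimension and for speed ratios below $7+4\sqrt3$. We determine it for every ratio, in every dimension $d$, and for every nonnegative mollifier. It consists of the direct, reflected, transmitted and head wave fronts and, if $d\ge2$, the part of the interface that the wave has reached. For $d=1$ the mollifier may change sign. For $d\geq2$ the sign condition cannot be dropped: a sign-changing mollifier can produce a singular support with interior points.

## 1. Setting and results

### 1.1. The problem

Write $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$ and $x^0=(0,-1)$. Let $c(z)=c_0$ for $z<0$ and $c(z)=c_1$ for $z>0$, where $c_0\ne c_1$ are positive. Put $n_j=c_j^{-2}$.

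A *profile* is a smooth positive function $N$ equal to $n_0$ on $(-\infty,-1]$ and to $n_1$ on $[1,\infty)$. We call it *strictly monotone* if it is monotone and $N'\neq0$ wherever $N\notin\{n_0,n_1\}$. We study
$$n(z)\,\partial_t^2u_\varepsilon=\Delta u_\varepsilon,\qquad (u_\varepsilon,\partial_tu_\varepsilon)|_{t=0}=(u_{0\varepsilon},u_{1\varepsilon}),\qquad n(z)=N(z/h).\tag{1}$$
Throughout, the width $h=h(\varepsilon)$ is bounded below by a power of $\varepsilon$, and $h|\log\varepsilon|\to0$.

The standard regularization of the speed is $c*\psi_\varepsilon$, where $\psi_\varepsilon=\varepsilon^{-1}\psi(\cdot/\varepsilon)$ and the *mollifier* $\psi$ is smooth, supported in $[-1,1]$, and has integral one. It corresponds to $h=\varepsilon$ and $N=(c*\psi)^{-2}$, provided $c*\psi>0$. This profile is monotone exactly when $\psi\ge0$.

A net is *moderate* if each of its $H^k$ norms is bounded by some power of $1/\varepsilon$. It is *negligible* if each is $O(\varepsilon^m)$ for all $m$. The quotient is the Colombeau algebra $\mathcal G_{2,2}$ used in [DO].

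For moderate data, (1) has a unique solution $U=[(u_\varepsilon)]$ in $\mathcal G_{2,2}$ on every finite time strip. Indeed, the energy $\int(nu_t^2+|\nabla u|^2)\,dx$ is conserved for each $\partial_{t,y}^\alpha u_\varepsilon$, and the equation gives the remaining derivatives. The energy inequality with a negligible right-hand side gives uniqueness.

We call $U$ *regular* near a point if there are a neighbourhood and an exponent $K$ such that $\partial^\alpha u_\varepsilon=O(\varepsilon^{-K})$ uniformly there, for every $\alpha$. The other points of $\{t>0\}$ form the $\mathcal G^\infty$-singular support, denoted $\mathcal S(U)$.

The data are a *point source* if they have representatives supported in arbitrarily small balls about $x^0$. They are a *delta source* if
$$u_{0\varepsilon}=0,\qquad u_{1\varepsilon}=\varepsilon^{-d}\varphi\big((x-x^0)/\varepsilon\big),\qquad \varphi\in C_c^\infty,\quad \textstyle\int\varphi=1 .$$
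The net $1/h$ is *slow scale* if $h^{-k}=O(\varepsilon^{-1})$ for every $k$.

For $p\in\mathbb R^{d-1}$ put $\beta_j=\sqrt{n_j-|p|^2}$. The first arrival time in $z\ge0$ is
$$T(y,z)=\max_{|p|^2\le\min(n_0,n_1)}\big(p\cdot y+\beta_0+z\beta_1\big).$$
Define the direct, reflected, transmitted and head wave fronts, and the part of the interface reached by the wave:
$$\begin{aligned}
\mathcal D&=\{z\le0,\ t=\sqrt{n_0}\,|x-x^0|>0\},\\
\mathcal R&=\{z\le0,\ t=\sqrt{n_0(|y|^2+(1-z)^2)}\},\\
\mathcal T&=\{z\ge0,\ t=T(y,z)\},\\
\mathcal H&=\big\{z\le0,\ t=\sqrt{n_1}\,|y|+(1-z)\sqrt{n_0-n_1},\ \ |y|\ge(1-z)\sqrt{n_1/(n_0-n_1)}\big\},\\
\mathcal I&=\{z=0,\ t\ge T(y,0)\}.
\end{aligned}$$
By convention $\mathcal H=\emptyset$ unless $d\ge2$ and $c_0<c_1$, and $\mathcal I=\emptyset$ if $d=1$. Put
$$\mathcal W=\mathcal D\cup\mathcal R\cup\mathcal T\cup\mathcal H,\qquad \Sigma=\mathcal W\cup\mathcal I .$$

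### 1.2. Previous results

Deguchi and Oberguggenberger [DO, Theorem 4.1] proved $\mathcal S(U)=\Sigma$ for a delta source and the standard regularization, assuming that

- $d=1$;
- $\psi$ and $\varphi$ are even mollifiers, nondecreasing on $[-1,0]$;
- $\sqrt{c_0/c_1}+\sqrt{c_1/c_0}<4$.

They also showed that, for $d=1$, a slow scale regularization makes the reflected ray regular [DO, Theorem 4.2]. Their propagation theorems for $d\ge2$ concern speeds that depend only on time. I know of no later improvement of their Theorem 4.1. The later papers [DO2] and [DGL] treat, respectively, semilinear equations with constant speed, and existence and numerics for very weak solutions.

Two related bodies of work should be credited. First, exponential local energy decay in one dimension is known without smallness conditions [AGPP, DS]. After rescaling, this is the mechanism behind our upper bound for $d=1$, and the method of Section 2 is not new. Second, for a sharp interface the fronts $\mathcal W$ are classical. Matsumura [M] studied them by the localization method of [ABG]; see also [W] for head waves. Results for a sharp interface cannot bound $\mathcal S(U)$ from above, as Theorem 2 shows.

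### 1.3. New results

**Theorem 1.** *Let $d\ge1$ and $c_0\neq c_1$ be arbitrary, and let the data be a point source.*

*(a) We have $\mathcal S(U)\subset\Sigma$ in each of the following cases:*

- *(i) $d=1$ and $N$ is any profile;*
- *(ii) $N$ is strictly monotone;*
- *(iii) $N$ is monotone, $h=\varepsilon$, and the source is a delta source.*

*(b) If the source is a delta source and $1/h$ is not slow scale, then $\mathcal S(U)\supset\Sigma$, for every profile.*

*(c) If $d\ge2$, $N$ is strictly monotone and $1/h$ is slow scale, then $\mathcal S(U)\subset\mathcal W\subsetneq\Sigma$.*

**Corollary.** *For a delta source and the speed $c*\psi_\varepsilon$ with any mollifier $\psi\ge0$, we have $\mathcal S(U)=\Sigma$ in every dimension and for every jump. If $d=1$, it suffices that $c*\psi>0$.*

Part (c) shows that the scale condition in (b) is sharp. The next theorem shows that monotonicity cannot be dropped when $d\ge2$.

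**Theorem 2.** *Let $d\ge2$ and $c_0<c_1$. There is a sign-changing mollifier $\psi$ with $c_0\le c*\psi_\varepsilon\le c_1$ such that $\mathcal S(U)$ has nonempty interior for every delta source with radial $\varphi$.*

In this example $u_\varepsilon$ still converges to the classical solution at a power rate; see (13).

The main new tool is an estimate for the transition layer at complex frequencies (Lemma 4). It is uniform in the width, including at critical and grazing incidence. In estimates, $c$ and $C$ denote positive constants.

## 2. The upper bound in one dimension

We prove (a)(i). Take data supported in $|z+1|\le\delta$, and drop the index $\varepsilon$. For $t\ge t_0=\sqrt{n_0}(1+\delta)$ no wave enters the layer $[-h,h]$. That is, $u_z=\sqrt{n_0}u_t$ at $-h$ and $u_z=-\sqrt{n_1}u_t$ at $h$.

Let $m=\kappa e^{Az/h}$, with $A>2\sup|N'/N|$ and $\kappa>0$ so small that $m\sqrt n\le1/2$ on the layer. Then
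$$F(t)=\int_{-h}^h(nu_t^2+u_z^2+2mnu_tu_z)\,dz$$
is comparable to the energy in the layer. For $t\ge t_0$,
$$F'=\big[2u_tu_z+m(nu_t^2+u_z^2)\big]_{-h}^h-\int_{-h}^h\big((mn)'u_t^2+m'u_z^2\big)dz\le-\frac chF,$$
since the boundary term is nonpositive.

The same holds for each $\partial_t^ku$, and $e^{-c\delta/h}$ is smaller than every power of $\varepsilon$. By the equation and Sobolev's inequality, all derivatives of $u$ of positive order are therefore uniformly negligible in the layer for $t\ge t_0+\delta$. For small $\varepsilon$ they vanish there when $t\le\sqrt{n_0}(1-2\delta)$.

Outside the layer, $\sqrt{n_j}u_t\pm u_z$ are constant along characteristics. So these derivatives are negligible outside an $O(\delta)$-neighbourhood of $\Sigma$. Since $\delta$ is arbitrary, $\mathcal S(U)\subset\Sigma$. ∎

## 3. The transformed problem

Write $X=(t,y)$ and $V_j=(n_j,p)\in\mathbb R^d$. For given $z$ put $l_0=1+\max(-z,0)$ and $l_1=\max(z,0)$. If $|p|^2<n_j$ for every $j$ with $l_j>0$, define
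$$X(p,z)=\sum_{j:\,l_j>0}l_jV_j/\beta_j .\tag{2}$$
For $z\le0$ the points $(X(p,z),z)$ fill $\mathcal R$. For $z>0$ they fill $\mathcal T\cap\{z>0\}$, because the maximum defining $T$ is then attained at an interior critical point. The set $\mathcal H$ consists of the points $(X(p,z)+\sigma V_1,z)$ with $z\le0$, $|p|^2=n_1<n_0$ and $\sigma\ge0$.

Let $\mathbf e=(1,0)\in\mathbb R^d$. Extend $u$ by zero to $t<0$ and put
$$\hat u(\zeta,z)=\int e^{i\zeta\cdot X}u(X,z)\,dX,\qquad \zeta=(\tau,\eta)\in\mathbb R^d+i\mathbf e .$$
Dot products are bilinear. Set $q=n(z)\tau^2-\eta\cdot\eta$ and $q_j=n_j\tau^2-\eta\cdot\eta$. Let $k_j$ be the square root of $q_j$ with positive imaginary part; note that $|k_j|^2\ge n_j$. We also allow $h=0$, meaning that $n$ is the step function.

For data supported near $x^0$, problem (1) becomes
$$\hat u''+q\hat u=-n_0\int e^{i\eta\cdot y}(u_1-i\tau u_0)\,dy .$$
For $g\in H^1(\mathbb R)$ we have
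$$\operatorname{Re}\Big(i\bar\tau\int(|g'|^2-q|g|^2)\Big)=\int\big(|g'|^2+(|\eta|^2+n|\tau|^2)|g|^2\big).$$
Hence, for every profile and uniformly in $h\ge0$,
$$\|(\partial_z^2+q)^{-1}\|_{H^{-1}\to H^1}\le C|\tau| .\tag{3}$$
For $h=0$ and data $(0,\delta_{x^0})$, this defines the Green function $E$ of the classical transmission problem.

Let $f\in H^1$ solve $f''+qf=-\delta_{-h}$. On the layer this means
$$f''+qf=0,\qquad (f'+ik_0f)(-h)=-1,\qquad (f'-ik_1f)(h)=0 .\tag{4}$$
For $h=0$ we get $f(0)=i/(k_0+k_1)$.

Let $u^{\rm free}$ be the solution with the same data and constant speed $c_0$. To the right of the data, $\hat u^{\rm free}=\frac i{2k_0}Ge^{ik_0(z+1)}$, where
$$G=n_0\int e^{i\eta\cdot y-ik_0(z+1)}(u_1-i\tau u_0)\,dx .$$
Put $v=u-\mathbf 1_{\{z<-h\}}u^{\rm free}$. For $z<-h$, $\hat v$ is a multiple of $e^{-ik_0z}$. Comparing with (4) gives
$$\hat v=Ge^{ik_0(1-h)}\times\begin{cases}\big(f(-h)-\frac i{2k_0}\big)e^{-ik_0(z+h)},&z<-h,\\ f(z),&|z|\le h,\\ f(h)e^{ik_1(z-h)},&z>h.\end{cases}\tag{5}$$

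## 4. The upper bound in all dimensions

**Proposition 3.** *Let $N$ be strictly monotone and let $P=(X_*,z_*)\notin\mathcal R\cup\mathcal T\cup\mathcal H$. There are a neighbourhood of $P$ and $c,\delta,h_0>0$ with the following property. For $0<h\le h_0$ and smooth data supported in $|x-x^0|\le\delta$, on that neighbourhood,*
$$|\partial_{t,y}^\alpha v|\le C_\alpha\Big(\|(u_0,u_1)\|_{L^1}+e^{-c/h}\|(u_0,u_1)\|_{W^{|\alpha|+d+3,1}}\Big)\quad\text{for all }\alpha.\tag{6}$$
*Moreover, $E-\mathbf 1_{\{z<0\}}E^{\rm free}$ is smooth near $P$ if $z_*\neq0$, and $E(\cdot,0)$ is real analytic near $X_*$ if $z_*=0$.*

We deform the contour in the inversion formula, following the idea of [ABG]. In this section $l_0,l_1$ are evaluated at $z_*$.

### 4.1. The direction of deformation

For a real unit vector $\omega=(\omega_\tau,\omega_\eta)$ put $p=-\omega_\eta/\omega_\tau$, with $|p|=\infty$ if $\omega_\tau=0$. Call $\theta\in\mathbb R^d$ *admissible* at $\omega$ if

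- (A1) $\theta\cdot V_j>0$ whenever $|p|^2=n_j$;
- (A2) $\theta\cdot(X(p,z_*)-X_*)>0$ whenever $X(p,z_*)$ is defined.

Admissible vectors exist. Each condition alone can be met, since $P\notin\mathcal R\cup\mathcal T$. Both apply only when $z_*\le0$ and $|p|^2=n_1<n_0$. They are then incompatible only if $X_*=X(p,z_*)+\sigma V_1$ with $\sigma\ge0$, that is, if $P\in\mathcal H$.

An admissible $\theta$ remains admissible at nearby $\omega$. This follows by continuity, except on the boundary of the domain of $X(\cdot,z_*)$. There (A1) gives $\theta\cdot V_j/\beta_j\to+\infty$, which implies (A2) nearby.

The conditions are convex in $\theta$ and even in $\omega$. A partition of unity therefore gives a smooth even field $\theta(\omega)$ that is everywhere admissible.

For a small $\kappa>0$ and $h\le\kappa$, consider the frequencies
$$\zeta=\lambda\omega+i\big(\mathbf e+s\theta(\omega)\big),\qquad\lambda\ge1/\kappa,\quad 0\le s\le\kappa\min(\lambda,1/h).\tag{7}$$
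Put $\gamma=1+s$, so that $\gamma/\lambda+\gamma h\le4\kappa$. By the symmetry $\zeta\mapsto-\bar\zeta$ we may assume $\omega_\tau\ge0$ in all estimates. Write $q=a+ib$. Then
$$a=\lambda^2(n\omega_\tau^2-|\omega_\eta|^2)+O(\gamma^2),\qquad ha'=\lambda^2\omega_\tau^2N'(z/h)+O(\gamma^2),$$
$$b=2\lambda\,(\mathbf e+s\theta)\cdot(n\omega_\tau,-\omega_\eta)=O(\lambda\gamma).$$

There are $c,\delta_0>0$ such that, for small $\kappa$ and at every $z$:

- (D1) either $b\ge c\lambda\gamma$ or $|a|+h|a'|\ge c\lambda^2$;
- (D2) if $\max_jq_j(\omega)\le\delta_0$, then either $b\ge c\lambda\gamma$ or $a\le-c\lambda^2$.

Both follow from compactness in $(\omega,z/h)$, with $|z/h|\le1$. For (D1), the leading terms of $a$ and $ha'$ vanish together only where $N=|p|^2$ and $N'=0$. By strict monotonicity, $N=|p|^2=n_j$ there for some $j$. Then (A1) and $\mathbf e\cdot V_j>0$ give $b\ge c\lambda\gamma$ nearby. For (D2), on the set $\max_jq_j(\omega)\le0$ the leading term of $a$ is negative unless $N=|p|^2=\max_jn_j$, where (A1) applies again. These alternatives persist in a neighbourhood of that set.

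By (D1), $q_j\notin-i[0,\infty)$. We continue $k_j$ to (7) by requiring $-\pi/4<\arg k_j<3\pi/4$ for $\omega_\tau\ge0$, and $k_j(-\bar\zeta)=-\overline{k_j(\zeta)}$. This is continuous in $(\lambda,\omega,s)$ and agrees with the earlier definition at $s=0$.

If $\operatorname{Im}q_j\ge0$, then $k_j$ lies in the closed first quadrant. Otherwise $|\operatorname{Re}q_j|\ge c\lambda^2$, so $|k_j|\geq c\lambda$ and $k_j$ lies within $C\gamma$ of the positive real or the positive imaginary axis. In all cases
$$c\lambda^{1/2}\le|k_j|\le C\lambda,\qquad\operatorname{Im}k_j\ge-C\gamma .\tag{8}$$

### 4.2. The phase

Let $\Phi=-\zeta\cdot X_*+l_0k_0+l_1k_1$. We claim that, for small $\kappa$,
$$\operatorname{Im}\Phi\ge cs-C\quad\text{on (7)}.\tag{9}$$

For bounded $s$ this follows from (8). So if the claim fails, there is a sequence with $s\to\infty$, $s/\lambda\to0$, $\omega$ convergent, and $\limsup s^{-1}\operatorname{Im}\Phi\le0$. Let $p$ and $\theta$ correspond to the limit of $\omega$.

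- If $|p|^2<n_j$, then $s^{-1}\operatorname{Im}k_j\to\theta\cdot V_j/\beta_j$.
- If $|p|^2>n_j$, then $\operatorname{Im}k_j\ge c\lambda$, so $s^{-1}\operatorname{Im}k_j\to+\infty$.
- If $|p|^2=n_j$, then $|k_j|=o(\lambda)$ and $\operatorname{Im}q_j\ge c\lambda s$. Since $\operatorname{Im}k_j\ge\operatorname{Im}q_j/(2|k_j|)$, again $s^{-1}\operatorname{Im}k_j\to+\infty$.

Thus $s^{-1}\operatorname{Im}\Phi$ tends either to $+\infty$ or to $\theta\cdot(X(p,z_*)-X_*)>0$. This contradiction proves (9).

### 4.3. The layer

**Lemma 4.** *Let $\kappa$ be small, $h>0$, and $\zeta$ as in (7). Every solution of $f''+qf=0$ on $[-h,h]$ satisfies*
$$\sup|f|\le C\lambda B,\qquad B=|(f'+ik_0f)(-h)|+|(f'-ik_1f)(h)| .$$

*Proof.* The argument is symmetric under reflecting $z$ and exchanging the indices $0$ and $1$. So assume that $n$ is nonincreasing. Put $S=\sup|f|$, $f_0=f(-h)$ and $f_1=f(h)$. Integration by parts gives
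$$\int_{-h}^h(|f'|^2-q|f|^2)-ik_0|f_0|^2-ik_1|f_1|^2=O(BS).\tag{10}$$

*Case 1: $q_0(\omega)\le\delta_0$.* By (D2), $\operatorname{Im}k_j>0$. Extend $f$ to $\mathbb R$ by $f_je^{ik_j(|z|-h)}$. Then (10) reads $\int_{\mathbb R}(|f'|^2-q|f|^2)=O(BS)$.

We have $a\le2\delta_0\lambda^2$ and $|b|\le C\lambda\gamma$. Choose $c'>0$ small, and then decrease $\delta_0$ and $\kappa$. Both alternatives in (D2) then give $-a+c'\lambda b/\gamma\ge c\lambda^2$. The corresponding combination of real and imaginary parts yields
$$\int_{\mathbb R}(|f'|^2+\lambda^2|f|^2)\le C\lambda BS .$$
The left side is at least $\lambda S^2$, so $S\le CB$.

*Case 2: $q_0(\omega)>\delta_0$.* Now $\operatorname{Re}k_0\ge c\lambda$, and $a'\le0$ because $\operatorname{Re}\tau^2>0$. All integrals are over $[-h,h]$. Put
$$Y=\lambda|f_0|^2+\int|b||f|^2+BS+B^2/\lambda,\qquad J=\operatorname{Im}(\bar ff'),\qquad\mathcal E=|f'|^2+a|f|^2 .$$
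The equation gives
$$J'=-b|f|^2,\qquad\mathcal E'=-|a'||f|^2-2bJ .$$
The first identity implies $|J|\le CY$, hence $\int|bJ|\le C\lambda\gamma hY\le C\lambda Y$. At the endpoints,
$$\mathcal E(-h)\le C\lambda Y,\qquad\mathcal E(h)\ge(|k_1|^2+\operatorname{Re}k_1^2)|f_1|^2-C\lambda BS\ge-C\lambda Y .$$
So the second identity gives
$$a|f|^2\le\mathcal E\le C\lambda Y\ \text{ on }[-h,h],\qquad\int|a'||f|^2\le C\lambda Y .$$
In particular $\int a_+|f|^2\le Ch\lambda Y$. If $\operatorname{Im}k_1<0$, then $a(h)\ge c\lambda^2$, so $\lambda|f_1|^2\le CY$. Combining these facts with the real part of (10), we obtain
$$\int|f'|^2+\int(|a|+h|a'|)|f|^2+|\operatorname{Im}k_1||f_1|^2\le C(1+h\lambda)Y .\tag{11}$$
Consequently
$$S^2\le2|f_0|^2+4h\int|f'|^2\le C\lambda^{-1}(1+h\lambda)^2Y .\tag{12}$$

By (D1) and the discussion before (8), the negative parts of $b$ and $\operatorname{Re}k_1$ satisfy
$$b_-\le C\frac\gamma\lambda(|a|+h|a'|),\qquad(\operatorname{Re}k_1)_-\le C\frac\gamma\lambda|\operatorname{Im}k_1| .$$
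The imaginary part of (10), together with (11), therefore gives
$$c\lambda|f_0|^2+\int|b||f|^2\le2\int b_-|f|^2+(\operatorname{Re}k_1)_-|f_1|^2+CBS\le C\Big(\frac\gamma\lambda+\gamma h\Big)Y+CBS .$$
For small $\kappa$ this implies $Y\le C(BS+B^2/\lambda)$. By (12), $S^2\le C\lambda Y\le C(\lambda BS+B^2)$. Hence $S\le C\lambda B$. ∎

So (4) is uniquely solvable on (7), with $|f|\le C\lambda$. Its solution is locally holomorphic in $\zeta$.

This also holds for $h=0$, because $|k_0+k_1|\ge c\lambda$. If $|\tau|/\lambda$ is small, both $k_j/\lambda$ are close to $i$. Otherwise use $k_0^2-k_1^2=(n_0-n_1)\tau^2$.

### 4.4. Proof of Proposition 3

Since $\eta\cdot\eta+k_0^2=n_0\tau^2$, we have $|(\eta,k_0)|\ge c|\zeta|$. Integration by parts gives, for every $m\ge0$,
$$|G|\le C_m\lambda^{1-m}\|(u_0,u_1)\|_{W^{m,1}}\,e^{\delta(|\operatorname{Im}\eta|+|\operatorname{Im}k_0|)} .$$
By (8), the exponent is at most $\delta\operatorname{Im}k_0+C\delta\gamma$.

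The exponential factors in (5) combine to $e^{i(l_0'k_0+l_1'k_1)}$, where $l_j'\ge0$ and $l'_j\to l_j$ as $z\to z_*$ and $h\to0$. Fix a small $\delta'>0$. If $(X,z)$ is close to $P$ and $h,\delta$ are small, then (8) gives
$$\operatorname{Im}\big(-\zeta\cdot X+(l_0'-\delta)k_0+l_1'k_1\big)-C\delta\gamma\ \ge\ (1-\delta')\operatorname{Im}\Phi-C\delta'\gamma .$$
By (9) and Lemma 4, it follows that on (7)
$$|e^{-i\zeta\cdot X}\hat v(\zeta,z)|\le C_m\lambda^{2-m}e^{-cs}\|(u_0,u_1)\|_{W^{m,1}} .$$

In the formula $v=(2\pi)^{-d}\int e^{-i\zeta\cdot X}\hat v\,d\zeta$, raise $s$ from $0$ to
$$s(\lambda)=\kappa\min\{(\lambda-1/\kappa)_+,\,1/h\}.$$
Along this homotopy the integrand is locally a holomorphic $d$-form, hence closed, and it decays rapidly at infinity. By Stokes' theorem the integral is unchanged.

The new contour has bounded Jacobian, and its undeformed part is controlled by (3). We have $e^{-cs(\lambda)}\le Ce^{-c\kappa\lambda}+e^{-c\kappa/h}$. Use $m=0$ for the first term and $m=|\alpha|+d+3$ for the second. This proves (6).

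For $h=0$, approximate $\delta_{x^0}$ by smooth data bounded in $L^1$. In the limit we obtain the same representation, with an integrand that is $O(e^{-c\lambda})$. It extends holomorphically in $X$, and it can be differentiated in $z$ when $z\neq0$. ∎

### 4.5. Proof of Theorem 1(a)(ii), (c) and (a)(iii)

Let $N$ be strictly monotone and $P\notin\mathcal W$. The free fundamental solution is smooth off the light cone, and $e^{-c/h}$ is negligible. So (6) gives $\partial_{t,y}^\alpha u_\varepsilon=O(\varepsilon^{-K})$ near $P$, with $K$ independent of $\alpha$.

The equation $u_{zz}=nu_{tt}-\Delta_yu$ gives the same bound for $\partial_z^2\partial^\alpha_{t,y}u_\varepsilon$, and interpolation gives it for $\partial_z\partial^\alpha_{t,y}u_\varepsilon$. Higher $z$-derivatives follow by differentiating the equation. If $z_*\ne0$, then $n$ is constant near $P$, so $U$ is regular there. If $1/h$ is slow scale, every product of derivatives of $n$ is $O(\varepsilon^{-1})$, so $U$ is regular near $P$ even when $z_*=0$. This proves (c).

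For (a)(ii) with $d\geq2$, it remains to treat points $(t,y,0)$ with $t<T(y,0)$. Let $p$ attain the maximum defining $T(y,0)$, and put
$$\vartheta(x)=p\cdot y+\int_{-1}^z\sqrt{n-|p|^2}\,dz' .$$
Then $|\nabla\vartheta|^2=n$, so the energy in $\{\vartheta>t+C\delta\}$ is nonincreasing. It is initially zero. Hence $u_\varepsilon$ vanishes near the given point when $h$ and $\delta$ are small. This proves (a)(ii).

For (a)(iii), note that (D2) holds for every monotone profile, as does (D1) for $|z|\ge h$. Inside the layer, (D1) was used only to bound $\int b_-|f|^2$. By (12) we can use instead
$$\int b_-|f|^2\le C\lambda\gamma hS^2\le C\gamma h(1+h\lambda)^2Y .$$
For $h=\varepsilon$, $\lambda\le\varepsilon^{-5/4}$ and $s\le\varepsilon^{-1/4}$, this is $O(\varepsilon^{1/4})Y$. So Lemma 4 holds in that range. Deform the contour to
$$s(\lambda)=\kappa\min\{(\lambda-1/\kappa)_+,\ \varepsilon^{-1/4},\ (\varepsilon^{-5/4}-\lambda)_+\},$$
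using (3) where $s=0$. The range $\lambda\le\frac12\varepsilon^{-5/4}$ contributes $O(1)$ to each $\partial_{t,y}^\alpha v$. The remaining range contributes a negligible amount, since $\|u_{1\varepsilon}\|_{W^{m,1}}=O(\varepsilon^{-m})$ for all $m$. The rest of the proof is unchanged. ∎

## 5. The lower bound

We prove Theorem 1(b).

### 5.1. Reduction to the sharp interface

Subtract the equations for $\hat u_\varepsilon$ and $\hat E$. Their right-hand sides differ by $O(\varepsilon^{1/2}|\zeta|)$ in $H^{-1}$. Their coefficients differ by $O(h|\tau|^2)$ in $L^1$, and $\sup_z|\hat E|\le C|\tau|$. So (3) gives
$$\sup_z|\hat u_\varepsilon-\hat E|\le C(\varepsilon^{1/2}+h)|\zeta|^4 .\tag{13}$$

Call a point *visible* if every neighbourhood of it supports a test function $\chi$ such that
$$|\langle E,\chi e^{i\lambda\phi}\rangle|\ge\lambda^{-m}\quad\text{for all large }\lambda,$$
for some $m>0$ and some nonconstant real affine function $\phi$.

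Visible points belong to $\mathcal S(U)$. This is a variant of the strong association argument; see [PSV]. Suppose $U$ were regular near a visible point. Then (13), Parseval's formula and integration by parts would give
$$\lambda^{-m}\le C(\varepsilon^{1/2}+h)\lambda^4+C_k\varepsilon^{-K}\lambda^{-k}\qquad\text{for all }k.$$
Since $1/h$ is not slow scale, $h\le\varepsilon^a$ along a sequence $\varepsilon\to0$, for some $0<a\le1/2$. Taking $\lambda=\varepsilon^{-a/(m+5)}$ and $k$ large gives a contradiction.

As $\mathcal S(U)$ is closed, it suffices to show that visible points are dense in $\Sigma$.

### 5.2. The fronts

We use localization, as in [ABG, M, W]. By (5), $E$ is the sum of a direct and a reflected wave in $z<0$, and is a transmitted wave in $z>0$. Each of these waves $E'$ has transform $A\,e^{i(l_0k_0+l_1k_1)}$, as follows.

| wave | $A$ | $l_0$ | $l_1$ |
|---|---|---|---|
| direct | $in_0/(2k_0)$ | $\lvert z+1\rvert$ | $0$ |
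| reflected | $in_0(k_0-k_1)/\big(2k_0(k_0+k_1)\big)$ | $1-z$ | $0$ |
| transmitted | $in_0/(k_0+k_1)$ | $1$ | $z$ |

For the direct wave we exclude $z=-1$. Let $|p|^2<n_j$ whenever $l_j>0$. Put $\xi=(1,-p)$ and $\phi=\xi\cdot X-\sum l_j\beta_j$, with sums over $l_j>0$. For those $j$,
$$k_j(\lambda\xi+\zeta)-\lambda\beta_j\to\zeta\cdot V_j/\beta_j\qquad(\lambda\to\infty).$$
Suppose that $\lambda^mA(\lambda\xi+\zeta)\to A_\infty(\zeta)$, with a polynomial bound in $\zeta$ independent of $\lambda$. Since $\operatorname{Im}k_j>0$, dominated convergence gives $\lambda^me^{i\lambda\phi}E'\to E_\infty$ in distributions, where
$$\hat E_\infty=A_\infty(\zeta)\exp\Big(i\zeta\cdot\sum l_jV_j/\beta_j\Big).\tag{14}$$
Every point of $\operatorname{supp}E_\infty$ near which $E-E'$ is smooth is then visible.

In the applications below, the polynomial bound follows from the formulas when $|\zeta|\le c\lambda$. When $|\zeta|\ge c\lambda$ it follows from the polynomial growth of $A$.

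For the three waves in the table take $m=1$. Then $A_\infty$ is a nonzero constant, because $n_0\neq n_1$. So $E_\infty$ is supported exactly on the corresponding ray.

For $\mathcal H$, subtract from the reflected wave the free wave issuing from $(0,1)$, which is smooth off $\mathcal R$. This leaves $A=-in_0k_1/(k_0(k_0+k_1))$. For $|p|^2=n_1<n_0$ we have $k_1(\lambda\xi+\zeta)^2=2\lambda\,\zeta\cdot V_1+q_1(\zeta)$. With $m=3/2$, $A_\infty$ is therefore a nonzero multiple of $\sqrt{\zeta\cdot V_1}$. Its inverse transform is a multiple of the distribution $\sigma_+^{-3/2}$ on the line $\{\sigma V_1\}$. Hence
$$\operatorname{supp}E_\infty=\{(X(p,z)+\sigma V_1,z):\sigma\ge0\}.$$

In $z<0$ the direct wave is smooth off $\mathcal D$. By Proposition 3, the reflected wave is smooth off $\mathcal R\cup\mathcal H$. There $\mathcal D$ and $\mathcal R$ are disjoint, $\mathcal D\setminus\mathcal H$ is dense in $\mathcal D$, and $\mathcal H\setminus(\mathcal D\cup\mathcal R)$ is dense in $\mathcal H$. So visible points are dense in $\mathcal W$.

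### 5.3. The interface

Let $d\ge2$ and $w=\partial_t^2E(\cdot,0)$. By (5),
$$\hat w=\frac{in_0}{n_1-n_0}(k_0-k_1)e^{ik_0}.$$

Every point of $\operatorname{supp}w\times\{0\}$ is visible. To see this, choose $\chi_1(X)$ supported near the point with $\langle w,\chi_1\rangle\ne0$. Near $z=0$, the function $z\mapsto\langle E(\cdot,z),\chi_1\rangle$ is $C^1$ and piecewise smooth. By the equation, its second derivative jumps by $(n_1-n_0)\langle w,\chi_1\rangle$. After a cutoff in $z$, its Fourier transform is asymptotic to a nonzero multiple of $\lambda^{-3}$.

It remains to exclude lacunas, that is, to show $\operatorname{supp}w\supset\{t\ge T(y,0)\}$. The latter set is the closure of $\Omega_1\cup\Omega_2$, where
$$\Omega_1=\{t>\sqrt{n_0(1+|y|^2)}\},\qquad\Omega_2=\{T(y,0)<t<\sqrt{n_0(1+|y|^2)}\}.$$
By Proposition 3, $w$ is real analytic on both sets. The set $\Omega_1$ is connected. The set $\Omega_2$ is empty unless $n_1<n_0$. In that case it is connected for $d\ge3$, and for $d=2$ it has two components exchanged by the symmetry $y\mapsto-y$. So it suffices to show that $w\not\equiv0$ on each nonempty $\Omega_j$.

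*The set $\Omega_1$.* Since $\hat w$ decays exponentially for $|\eta|\ge C|\tau|$, we may restrict $w$ to $y=0$. The Laplace transform of the restriction is a constant multiple of $\int\hat w(i\sigma,\eta)\,d\eta$. Substituting $|\eta|=\sigma\sqrt{t^2-n_0}$ turns this into a nonzero multiple of
$$\sigma^d\int_{\sqrt{n_0}}^\infty e^{-\sigma t}g(t)\,dt,\qquad g(t)=t\,(t^2-n_0)^{(d-3)/2}\big(t-\sqrt{t^2+n_1-n_0}\big).$$
So $w(t,0)$ is a nonzero multiple of $g^{(d)}(t)$ for $t>\sqrt{n_0}$. Since $n_0\ne n_1$, the function $g^2$ is not rational. Hence $g$ is not a polynomial, and $g^{(d)}\not\equiv0$.

*The set $\Omega_2$.* Suppose that $n_1<n_0$ and $w=0$ on $\Omega_2$. Choose $p$ with $n_1<|p|^2<n_0$. The point $V_0/\beta_0$ lies in $\{t>T(y,0)\}$. Take a test function $\chi$ supported in that set with $\chi(V_0/\beta_0)=1$. Then
$$\operatorname{supp}(\chi w)\subset\overline{\Omega_1}\subset\{t-p\cdot y\ge\beta_0\},$$
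where the last inclusion is the Cauchy–Schwarz inequality. By the Paley–Wiener–Schwartz theorem, the entire function
$$F(\lambda)=\langle w,\chi e^{i\lambda(t-p\cdot y-\beta_0)}\rangle$$
is polynomially bounded in the upper half-plane.

As $\lambda\to\pm\infty$ along the real axis,
$$k_0(\lambda\xi+\zeta)=\lambda\beta_0+\zeta\cdot V_0/\beta_0+o(1),\qquad k_1(\lambda\xi+\zeta)=i|\lambda|\sqrt{|p|^2-n_1}+O(1).$$
As in (14), it follows that
$$\lim_{\lambda\to\pm\infty}\frac{F(\lambda)}{\lambda+i}=\frac{in_0}{n_1-n_0}\Big(\beta_0\mp i\sqrt{|p|^2-n_1}\Big).$$
These two limits differ. But by the Phragmén–Lindelöf theorems [Ti, §5.6], if a polynomially bounded holomorphic function on the closed upper half-plane has finite limits at $\pm\infty$, those limits are equal. This contradiction completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We build a waveguide inside the layer. At frequencies of order $|\log\varepsilon|/\varepsilon$, waves tunnel into it and leak out over times of order one. The underlying link between trapping and long-lived resonances is classical; compare [R].

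### 6.1. The profile

Fix $n_*\in(n_1,n_0)$ and an open interval $\Pi$ with closure in $(n_1,n_*)$. Let $0<\ell<1/2$ be small and put $L=1-\ell$.

Let $N_b$ be smooth and equal to $n_1$ outside $(0,\ell)$, with $N_b'>0$ on $(0,\ell/2)$, $N_b'<0$ on $(\ell/2,\ell)$, and maximum $n_*$. Let $N$ be a profile that decreases from $n_0$ to $n_1$ on $[-1,-L]$ and equals $N_b$ on $[-L,\infty)$. Take $h=\varepsilon$. This is the standard regularization with $\psi=(N^{-1/2})'/(c_1-c_0)$.

For radial $\varphi$ we have $G=n_0\Psi(\varepsilon\tau)$, where $\Psi(\tau)=\int e^{i\sqrt{n_0}\tau z}\varphi\,dx$. For $z<-\varepsilon$, formula (5) becomes
$$\hat v_\varepsilon=\frac{in_0}{2k_0}\Psi(\varepsilon\tau)\,r(\varepsilon\zeta)\,e^{ik_0(1-z-2\varepsilon)},\qquad r(Z)=\frac{ik_0(Z)g-g'}{ik_0(Z)g+g'}\bigg|_{-1}.\tag{15}$$
Here $g$ solves $g''+(NZ_\tau^2-Z_\eta\cdot Z_\eta)g=0$ and decays at $+\infty$. We denote its variable by $\rho=z/\varepsilon$.

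The even function $\Psi$ is the Fourier transform of a nonzero compactly supported function, so it cannot decay exponentially. From now on $\Lambda\to\infty$ along a sequence with $|\Psi(\Lambda)|\ge e^{-\ell\Lambda}$.

Call a quantity *tame* if it is $O(e^{C\ell\Lambda})$ with $C$ depending only on $n_0,n_1,\Pi$. Powers of $\Lambda$ are tame, and so is $1/\Psi(\Lambda)$. By Gronwall's inequality, so are the transfer matrices across intervals of length $\ell$ at frequencies $|Z|=O(\Lambda)$, and their inverses.

### 6.2. Guided modes

Fix $p$ with $|p|^2\in\Pi$. The operator $\Lambda^{-2}\partial_\rho^2+N_b$ has essential spectrum $(-\infty,n_1]$. A bump function of width $\Lambda^{-1/2}$, centred where $N_b=|p|^2$, is an approximate eigenfunction with error $O(\Lambda^{-1/2})$. So there are eigenvalues $|p_\Lambda|^2$ with $p_\Lambda\to p$. Put $\Xi=\Lambda(1,-p_\Lambda)$.

For complex $Z$ with $|Z-\Xi|\le1$, let $\varkappa=(Z_\eta\cdot Z_\eta-n_1Z_\tau^2)^{1/2}$, with $\operatorname{Re}\varkappa\ge c\Lambda$. Let $g_b$ solve the equation with $N_b$ in place of $N$, with $g_b=e^{-\varkappa\rho}$ for $\rho\ge\ell$. For $\rho\le0$ write
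$$g_b=A(Z)e^{-\varkappa\rho}+B(Z)e^{\varkappa\rho}.$$
The functions $A$ and $B$ are holomorphic and tame. At $\Xi$, the function $g_b$ is real, $A=0$, and $B^{\pm1}$ and $(\int g_b^2)^{\pm1}$ are tame.

If a dot denotes a derivative in $Z$, then $(g_b\dot g_b'-g_b'\dot g_b)'=-\dot q\,g_b^2$, where $q=N_bZ_\tau^2-Z_\eta\cdot Z_\eta$. Integrating over $\mathbb R$ at $Z=\Xi$ gives
$$\varkappa B\,\nabla A=-\Lambda\Big(\int N_bg_b^2\Big)W_\Lambda,\qquad W_\Lambda=\Big(1,\ p_\Lambda\frac{\int g_b^2}{\int N_bg_b^2}\Big).\tag{16}$$

We claim that
$$W_\Lambda\to W(p)=\Big(1,\ p\,\frac{\int_{Q>0}Q^{-1/2}}{\int_{Q>0}N_bQ^{-1/2}}\Big),\qquad Q=N_b-|p|^2 .\tag{17}$$
Put $Q_\Lambda=N_b-|p_\Lambda|^2$. The equation implies
$$(g_b^2)''\ge-2\Lambda^2Q_\Lambda g_b^2,\qquad\Lambda^{-2}(g_b^2)'''+4(Q_\Lambda g_b^2)'-2Q_\Lambda'g_b^2=0 .$$
Testing the inequality against cutoffs shows that the probability measures $g_b^2\,d\rho/\int g_b^2$ have mass $O(\Lambda^{-2})$ outside any neighbourhood of $\{Q\ge0\}$. By the identity, each weak limit $\nu$ satisfies $2(Q\nu)'=Q'\nu$.

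Hence $\nu$ is a multiple of $Q^{-1/2}d\rho$ on $\{Q>0\}$. This density, extended by zero, solves the same equation on $\mathbb R$. Atoms at the two simple zeros of $Q$ do not solve it. So $\nu$ has no atoms, and (17) follows. Since the zeros of $Q$ are simple, $W$ is smooth in $p$.

### 6.3. The reflection coefficient near a mode

Let $g_\pm$ be the solutions for the profile $N$ that equal $e^{\pm\varkappa(\rho+L)}$ on $[-L,0]$. Put
$$a_\pm=(ik_0g_\pm-g_\pm')(-1),\qquad b_\pm=(ik_0g_\pm+g_\pm')(-1),$$
with $k_0$ continued holomorphically near $\Xi$. These four functions are holomorphic and tame, and
$$r=\frac{a_-Y+a_+}{b_-Y+b_+},\qquad Y=e^{2\varkappa L}A/B .$$

At $\Xi$ we have $b_\pm=-\bar a_\pm$. The Wronskian of $g_-$ and $g_+$ gives $\operatorname{Im}(a_+\bar a_-)=2k_0\varkappa$. So $1/a_-(\Xi)$ is tame. The number $Y_*=-a_+(\Xi)/a_-(\Xi)$ is tame, $\operatorname{Im}Y_*<0$, and $1/\operatorname{Im}Y_*$ is tame.

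By (16), $\nabla Y(\Xi)=-MW_\Lambda$, where $M>0$ and $(Me^{-2\varkappa(\Xi)L})^{\pm1}$ are tame. Now choose
$$\varepsilon=-\operatorname{Im}Y_*/M,\qquad\Xi'=\Xi-(\operatorname{Re}Y_*/M)\,\mathbf e .$$
We fix $\ell$ small, depending only on $n_0,n_1,\Pi$. Then $\varepsilon\le e^{-c\Lambda}$, and each of the finitely many tame factors below is $O(\varepsilon^{-1/10})$.

Let $Z=\Xi'+\varepsilon\zeta$, with $\zeta\in\mathbb R^d+i\mathbf e$ and $|\zeta|\le\varepsilon^{-1/4}$. By Cauchy's estimates and Taylor's formula, up to tame factors in the errors,
$$Y(Z)=\operatorname{Re}Y_*+(\operatorname{Im}Y_*)\,W_\Lambda\cdot\zeta+O(\varepsilon^{1/2}),$$
and $a_\pm,b_\pm$ differ from their values at $\Xi$ by $O(\varepsilon^{3/4})$. Since $|W_\Lambda\cdot\zeta+i|\ge2$, we obtain, uniformly in this range,
$$r(\Xi'+\varepsilon\zeta)=-\frac{a_-(\Xi)}{\overline{a_-(\Xi)}}\cdot\frac{W_\Lambda\cdot\zeta-i}{W_\Lambda\cdot\zeta+i}+o(1).\tag{18}$$
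Pass to a subsequence along which the unimodular prefactor converges.

### 6.4. Singularities behind the reflected front

Write $\Xi'/\varepsilon=\lambda(1,-p')$. Then $p'\to p$ and $\varepsilon^{-1}\le\lambda\le\varepsilon^{-2}$. Put $\phi=t-p'\cdot y-\beta_0(p')(1-z-2\varepsilon)$.

By (15), (17) and (18), for $z<0$ the transform of $\lambda\Psi(\Lambda)^{-1}e^{i\lambda\phi}v_\varepsilon$ converges pointwise to a nonzero multiple of
$$\frac{W\cdot\zeta-i}{W\cdot\zeta+i}\,e^{i\zeta\cdot X(p,z)}=\Big(1-2\int_0^\infty e^{-\sigma}e^{i\sigma W\cdot\zeta}\,d\sigma\Big)e^{i\zeta\cdot X(p,z)} .$$
Here we used $\Psi(Z_\tau)/\Psi(\Lambda)\to1$, which holds because $\Psi'$ is bounded on horizontal strips.

The transforms are uniformly bounded for $|\zeta|\le\varepsilon^{-1/4}$. For larger $\zeta$, (3) and (5) bound them by $\varepsilon^{-C}|\zeta|^C\le|\zeta|^{5C}$. So the convergence holds in distributions. The limit has support
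$$\{(X(p,z)+\sigma W(p),z):\ z<0,\ \sigma\ge0\}.$$

Near any point where $(v_\varepsilon)$ is regular the limit must vanish, by integration by parts in $t$ and $\lambda\ge1/\varepsilon$. Also, $u_\varepsilon-v_\varepsilon$ is regular in $\{z<0\}\setminus\mathcal D$. Hence every point of this support outside $\mathcal D$ lies in $\mathcal S(U)$. This holds for every $p$ with $|p|^2\in\Pi$.

Finally, $p\mapsto X(p,z)$ is an immersion whose tangent space is annihilated by $(1,-p)$. On the other hand, by (17),
$$(1,-p)\cdot W(p)=\frac{\int_{Q>0}Q^{1/2}}{\int_{Q>0}N_bQ^{-1/2}}>0 .$$
So $(p,\sigma,z)\mapsto(X(p,z)+\sigma W(p),z)$ is a local diffeomorphism at $\sigma=0$. For $z<0$ and small $\sigma>0$, its image avoids $\mathcal D$. Therefore $\mathcal S(U)$ contains a nonempty open set. ∎

## References

[ABG] M. F. Atiyah, R. Bott, L. Gårding, *Lacunas for hyperbolic differential operators with constant coefficients I*, Acta Math. 124 (1970), 109–189.

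[AGPP] A. Arnold, S. Geevers, I. Perugia, D. Ponomarev, *On the exponential time-decay for the one-dimensional wave equation with variable coefficients*, arXiv:2201.04379.

[DGL] M. Discacciati, C. Garetto, C. Loizou, *On the wave equation with space dependent coefficients: singularities and lower order terms*, Acta Appl. Math. 187 (2023), article 10.

[DO] H. Deguchi, M. Oberguggenberger, *Propagation of singularities for generalized solutions to wave equations with discontinuous coefficients*, SIAM J. Math. Anal. 48 (2016); arXiv:1507.08465.

[DO2] H. Deguchi, M. Oberguggenberger, *Propagation of singularities for generalized solutions to nonlinear wave equations*, arXiv:1907.07072.

[DS] K. Datchev, J. Shapiro, *Exponential time-decay for a one dimensional wave equation with coefficients of bounded variation*, arXiv:2211.00196.

[M] M. Matsumura, *On the singularities of the Riemann functions of mixed problems for the wave equation in plane-stratified media I*, Proc. Japan Acad. 52 (1976), no. 6.

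[PSV] S. Pilipović, D. Scarpalézos, J. Vindas, *Regularity properties of distributions through sequences of functions*, arXiv:1201.1412.

[R] J. V. Ralston, *Trapped rays in spherically symmetric media and poles of the scattering matrix*, Comm. Pure Appl. Math. 24 (1971), 571–582.

[Ti] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Oxford University Press, 1939.

[W] S. Wakabayashi, *Singularities of the Riemann functions of hyperbolic mixed problems in a quarter-space*, Publ. RIMS 11 (1976), 417–440.
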